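\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\R{\mathbf{R}}
\newcommand\C{\mathbf{C}}
\newcommand\F{\mathbf{F}}
\newcommand\U{\operatorname{U}}
\newcommand\Orth{\operatorname{O}}
\newcommand\Alt{\operatorname{Alt}}
\newcommand\PGL{\operatorname{PGL}}
\newcommand\cT{\mathcal{T}}

\numberwithin{equation}{section}

\begin{document}

\title[Transitive sets and sparse sequences]{On the width of transitive sets: a short proof using sparse sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green proved that every finite transitive subset of the unit sphere in $\R^d$ has width $O((\log d)^{-1/2})$. We give a short proof of this theorem, and of the stronger statement about finite unitary groups from which he derived it.

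The proof turns on one parameter: the length of the longest orthonormal sequence with respect to which every element of the group has at most five nonzero matrix coefficients in each column. If this is large, a sum of terms of the sequence gives a thin direction. If it is small, a random vector in a suitable subspace does. The classification of finite simple groups is still needed, but only for one bound on their orders.
\end{abstract}

\maketitle

\section{Introduction}

We denote the unit sphere of an inner product space $V$ by $S(V)$, and its group of linear isometries by $\Orth(V)$ in the real case and $\U(V)$ in the complex case. The notation $X \ll Y$ means that $X \leq CY$ for an absolute constant $C$.

\begin{definition}
Let $f_{\C}(d)$ be the supremum of
\[ \min_{w \in S(\C^d)} \max_{g \in G} |\langle gv, w\rangle| \]
over finite groups $G \leq \U(\C^d)$ and vectors $v \in S(\C^d)$. Define $f_{\R}(d)$ likewise, using $\R^d$ and $\Orth(\R^d)$.
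\end{definition}

Our purpose is to give a simple proof of the following theorem of Green \cite{green}, which had been conjectured by Zhao.

\begin{theorem}\label{main}
If $d \geq 2$, then $f_{\R}(d)$ and $f_{\C}(d)$ are both $\ll (\log d)^{-1/2}$.
\end{theorem}

\emph{Remarks.} A finite set $X \subset S(\R^d)$ on which a group of isometries acts transitively either lies in a hyperplane or is an orbit of a finite subgroup of $\Orth(\R^d)$. Its width is therefore at most $2f_{\R}(d)$. Orbits of the signed permutation group show that the theorem is sharp up to the constant \cite[Section 1]{green}. \vspace{6pt}

Following Green, we choose $w$ at random from a distribution which does not depend on $v$.

\begin{definition}
For a finite group $G \leq \U(\C^d)$, put
\[ \beta(G) := \inf_{\mu} \sup_{v \in S(\C^d)} \int \max_{g \in G} |\langle gv, w\rangle|^2 \, d\mu(w), \]
where $\mu$ ranges over probability measures on $S(\C^d)$.
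\end{definition}

What we shall prove is the strongest form of the result in \cite{green}.

\begin{theorem}\label{main2}
There is an absolute constant $c > 0$ such that $\beta(G) \leq (1 + c\log d)^{-1}$ for every $d \geq 1$ and every finite $G \leq \U(\C^d)$.
\end{theorem}

A minimum is at most an average, so this gives $f_{\C}(d) \leq (1 + c \log d)^{-1/2}$. When $G$ and $v$ are real, replacing $w$ by its real or imaginary part does not increase any $|\langle gv, w\rangle|$, and one of these parts has norm at least $2^{-1/2}$. Hence $f_{\R}(d) \leq 2^{1/2} f_{\C}(d)$, and Theorem \ref{main} follows. \vspace{6pt}

\emph{Sparse sequences.} The proof is organised around the following notion.

\begin{definition}
An orthonormal sequence $e_1, \dots, e_n$ is \emph{sparse} for $G$ if, for each $g \in G$ and each $i$, there are at most five indices $j$ with $\langle ge_i, e_j\rangle \neq 0$. We write $s(G)$ for the greatest length of such a sequence, so that $1 \leq s(G) \leq d$.
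\end{definition}

The sequence need not span an invariant subspace. For instance, the vectors $2^{-1/2}(1,-1,0,0,\dots)$, $2^{-1/2}(0,0,1,-1,\dots)$, $\dots$ are sparse for the symmetric group permuting the coordinates. We will see that $\beta(G) \ll 1/\log s(G)$, so it remains to understand groups for which $s(G)$ is small. \vspace{6pt}

\emph{The primitive case.} A \emph{block system} for $G$ is a decomposition of $\C^d$ as an orthogonal direct sum of nonzero subspaces which $G$ permutes, not necessarily transitively. We call $G$ \emph{primitive} if it has no block system with more than one block. All the group theory goes into one inequality.

\begin{proposition}\label{prim}
Let $m \geq 2$, let $H \leq \U(\C^m)$ be finite and primitive, and let $Z$ be the group of scalar matrices in $H$. Then
\[ \log [H : Z] \ll s(H)^2 \log^6 m. \]
\end{proposition}

Section \ref{sec-test} gives two bounds for $\beta(G)$, and Section \ref{sec-red} combines them with Proposition \ref{prim} to prove Theorem \ref{main2}. Sections \ref{sec-alt} and \ref{sec-socle} prove the proposition. The results we quote are stated in the appendix. \vspace{6pt}

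\emph{Earlier work.} The hard part of \cite{green} is an inverse theorem for large primitive groups, obtained by reworking an argument of Collins \cite{collins}. It uses the generalised Fitting subgroup, extra-special groups, Schur multipliers and a case analysis of automorphism groups. To apply it, Green needs the low-degree representations of $A_n$ and a separate construction on a tensor product. Sah, Sawhney and Zhao \cite{ssz} corrected two points in that proof and extended the theorem to subspaces of higher codimension. They quote the inverse theorem.

None of these ingredients is needed here, and neither is Green's induction or Jordan's theorem. The main new step is Lemma \ref{alt}, which produces a sparse sequence from \emph{any} faithful projective representation of $A_n$, without identifying the representation. Alternating groups and imprimitive groups are then covered by the same estimate. Because this works whenever $n$ exceeds a small power of the dimension, a very crude count is enough for the remaining groups.

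Several ideas are borrowed. The measure formulation, the use of Selberg's inequality on test vectors at geometrically spaced scales, the random choice for small groups and the passage to a primitive block all come from \cite{green}. The integer $r$ in Lemma \ref{alt} is a variant of the rank of a representation of a symmetric group, as studied by Kleshchev, Larsen and Tiep \cite{klt}. The arguments with the socle in Section \ref{sec-socle} are of a standard kind. Like Green, we depend on the Classification of Finite Simple Groups (CFSG) and on the tables of Landazuri and Seitz \cite{ls}. They enter only through Proposition \ref{cfsg}.

\section{Two choices of test vector}\label{sec-test}

In this section $G \leq \U(\C^d)$ is any finite group. We begin with a form of Selberg's inequality.

\begin{lemma}\label{gram}
Let $w_0, \dots, w_{\ell}$ be unit vectors such that $|\langle g w_a, w_b\rangle| \leq \kappa_{ab}$ for all $g \in G$ and all $a, b$. Then $\beta(G) \leq \frac{1}{\ell + 1} \max_a \sum_b \kappa_{ab}$.
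\end{lemma}
\begin{proof}
Take $\mu$ uniform on the $w_a$. Given a unit vector $v$, choose $x_a \in Gw_a$ with $|\langle v, x_a\rangle| = \max_g |\langle gv, w_a\rangle|$. Then $\sum_a |\langle v, x_a\rangle|^2$ is at most the largest eigenvalue of the Gram matrix of the $x_a$. This in turn is at most the largest absolute row sum of that matrix, and $|\langle x_a, x_b\rangle| \leq \kappa_{ab}$.
\end{proof}

\begin{proposition}\label{sparse}
If $s(G) \geq 2$, then $\beta(G) \leq 9/\log s(G)$.
\end{proposition}
\begin{proof}
Let $e_1, \dots, e_s$ be sparse, with $s = s(G)$. Put $\ell := \lfloor \log_{20} s \rfloor$ and
\[ w_a := 20^{-a/2}(e_1 + \dots + e_{20^a}) \qquad (0 \leq a \leq \ell). \]
For any $g \in G$, the unit vector $gw_a$ is orthogonal to all but at most $5 \cdot 20^a$ of the $e_j$. If $a < b$, the inequalities of Cauchy--Schwarz and Bessel give
\[ |\langle gw_a, w_b\rangle| \leq 20^{-b/2} \sum_j |\langle gw_a, e_j\rangle| \leq (5 \cdot 20^{a-b})^{1/2} \leq 2^{a-b}. \]
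Since $G$ is closed under inverses, Lemma \ref{gram} applies with $\kappa_{ab} = 2^{-|a-b|}$. It yields $\beta(G) \leq 3/(\ell+1) \leq 9/\log s$.
\end{proof}

\begin{proposition}\label{random}
Suppose that a subgroup $G_0$ of index $K$ in $G$ acts by scalars on a subspace $W$ of dimension $m \geq 2$. Then
\[ \beta(G) \leq \int_0^1 \min\big(1, K(1-t)^{m-1}\big)\, dt \leq \frac{1 + \log K}{m-1}. \]
\end{proposition}
\begin{proof}
Take $w$ uniform on $S(W)$. The squared moduli of its coordinates are uniformly distributed on a simplex. Hence, for any $x \in S(\C^d)$ and $0 \leq t \leq 1$, the event $|\langle x, w\rangle|^2 > t$ has probability at most $(1-t)^{m-1}$. As $|\langle gv, w\rangle|$ depends only on the coset $G_0 g$, the union bound gives the first inequality. For the second, use $1 - t \leq e^{-t}$ and integrate over $[0,\infty)$.
\end{proof}

\section{Reduction to the primitive case}\label{sec-red}

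\begin{proof}[Proof of Theorem \ref{main2}, assuming Proposition \ref{prim}]
The case $d = 1$ is trivial, so let $d \geq 2$, and write $s := s(G)$. We first show that
\begin{equation}\label{asymp} \beta(G) \ll 1/\log d. \end{equation}
By Proposition \ref{sparse} we may assume that $s < d^{1/4}$.

Choose a block system $\C^d = V_1 \oplus \dots \oplus V_k$ with $k$ as large as possible, and with $V_1$ a block of greatest dimension $m$. Taking one unit vector from each block gives a sparse sequence. Thus $k \leq s$ and $m \geq d/s > d^{3/4}$; in particular $m \geq 2$.

Let $G_1$ be the stabiliser of $V_1$, which has index at most $k$, and let $H$ be its image in $\U(V_1)$. Then $H$ is primitive. Indeed, suppose that $W_1, \dots, W_l$ form a block system for $H$ with $l \geq 2$. The set $\{gW_1, \dots, gW_l\}$ depends only on $gV_1$, and replacing each block $gV_1$ by these subspaces gives a block system for $G$ with more than $k$ blocks, a contradiction.

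Moreover $s(H) \leq s$. This is because each $g \notin G_1$ maps $V_1$ into $V_1^{\perp}$, so that a sparse sequence for $H$ is also sparse for $G$.

Let $G_0$ consist of the elements of $G_1$ which act on $V_1$ as scalars. Proposition \ref{prim} gives
\[ \log [G : G_0] \ll \log k + s^2 \log^6 m \ll d^{1/2}\log^6 d. \]
By Proposition \ref{random} with $W = V_1$ we obtain $\beta(G) \ll d^{-1/4} \log^6 d$, which proves \eqref{asymp}.

For large $d$ and small $c$, the theorem follows from \eqref{asymp}. To cover the finitely many remaining $d \geq 2$ by decreasing $c$, it suffices to bound $\beta(G)$ away from $1$ in terms of $d$ alone. If $G$ is primitive, Proposition \ref{prim} bounds the index of its scalar subgroup in terms of $d$, and the integral in Proposition \ref{random} is such a bound. Otherwise, take unit vectors $e_1, e_2$ in different blocks of a block system. Lemma \ref{gram}, with $w_0 = e_1$ and $w_1 = 2^{-1/2}(e_1 + e_2)$, gives $\beta(G) \leq \frac{1}{2}(1 + 2^{-1/2})$.
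\end{proof}

\section{Alternating groups}\label{sec-alt}

In this section $H \leq \U(\C^m)$ is any finite group and $Z$ is its subgroup of scalars.

Let $\Gamma$ be a nonabelian simple subgroup of $H/Z$, let $\tilde\Gamma$ be its preimage in $H$, and put $Q := [\tilde\Gamma, \tilde\Gamma]$. Since $\Gamma$ is perfect we have $\tilde\Gamma = QZ$, and so $Q$ is nontrivial and perfect. Define
\[ P_{\Gamma} := I - \frac{1}{|Q|}\sum_{x \in Q} x. \]
This is the orthogonal projection onto the complement of the space of $Q$-fixed vectors. It is nonzero, and $hP_{\Gamma}h^{-1} = P_{h\Gamma h^{-1}}$ for $h \in H$.

\begin{lemma}\label{commute}
Let $\Gamma_1, \dots, \Gamma_r$ be nonabelian simple subgroups of $H/Z$ which centralise one another. Then the projections $P_{\Gamma_i}$ commute. If their product is nonzero, then $r \leq \log_2 m$.
\end{lemma}
\begin{proof}
Let $Q_1, \dots, Q_r$ be the associated perfect groups. If $i \neq j$ and $y \in Q_j$, then $x \mapsto xyx^{-1}y^{-1}$ is a homomorphism from $Q_i$ to the abelian group $Z$, and so is trivial. Thus the $Q_i$ centralise one another, and the projections commute.

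The range of their product is a representation of $Q_1 \times \dots \times Q_r$ in which no $Q_i$ fixes a nonzero vector. If it is nonzero, it contains a tensor product of nontrivial irreducible representations of $Q_1, \dots, Q_r$, by Proposition \ref{facts} (3). Each factor has dimension at least $2$, because $Q_i$ is perfect. Hence $2^r \leq m$.
\end{proof}

\begin{lemma}\label{alt}
Suppose that $H/Z$ has a normal subgroup $M$ which is a direct product of one or more copies of $A_n$, where $n \geq 7$. Then $n \leq 10\, s(H) \log_2 m$.
\end{lemma}
\begin{proof}
Write $M = \Alt(\Omega_1) \times \dots \times \Alt(\Omega_l)$, where the $\Omega_i$ are disjoint sets of size $n$. By a \emph{cell} we mean a five-element subset $T$ of some $\Omega_i$, and we write $P_T := P_{\Alt(T)}$. By Proposition \ref{facts} (1) and (2), conjugation by $h \in H$ acts on $M$ through a permutation of $\bigcup_i \Omega_i$ which permutes the sets $\Omega_i$. Thus $h$ takes each cell $T$ to a cell $hT$, and $hP_Th^{-1} = P_{hT}$.

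A \emph{packing} is a set $\cT$ of pairwise disjoint cells, and its \emph{support} is their union. By Lemma \ref{commute}, $P_{\cT} := \prod_{T \in \cT} P_T$ is an orthogonal projection. Let $r$ be the greatest number of cells in a packing with $P_{\cT} \neq 0$, and call the packings which attain this maximum \emph{extremal}. They are permuted by $H$, and $1 \leq r \leq \log_2 m$ by Lemma \ref{commute}. The key observation is the following.
\begin{itemize}
\item[($*$)] If $\cT$ and $\cT'$ are extremal and the ranges of $P_{\cT}$ and $P_{\cT'}$ are not orthogonal, then the supports of $\cT$ and $\cT'$ share at least $r$ points.
\end{itemize}
Indeed, if a cell $T \in \cT'$ missed the support of $\cT$, then $P_T P_{\cT} = 0$ by the maximality of $r$, and so $P_{\cT'}P_{\cT} = 0$. Hence each of the $r$ disjoint cells of $\cT'$ meets that support.

Put $q := \lfloor n/(5r) \rfloor$. The support of an extremal packing has at most $5r$ points in each $\Omega_i$, and $\Alt(\Omega_i)$ is transitive on the subsets of $\Omega_i$ of any given size. Translating one extremal packing by elements of $M$, we therefore obtain extremal packings $\cT_1, \dots, \cT_q$ with pairwise disjoint supports. Choose a unit vector $e_j$ in the range of each $P_{\cT_j}$. These vectors are orthonormal by ($*$).

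For $h \in H$, the vector $he_i$ lies in the range of $P_{h\cT_i}$. If $\langle he_i, e_j\rangle \neq 0$, then by ($*$) the support of $\cT_j$ contains at least $r$ of the $5r$ points in the support of $h\cT_i$. This can happen for at most five values of $j$. So $e_1, \dots, e_q$ is sparse, and $n < 5r(q+1) \leq 10\, r s(H)$.
\end{proof}

\section{The primitive case: counting with the socle}\label{sec-socle}

We use primitivity only through the next lemma.

\begin{lemma}\label{scalar}
Let $H \leq \U(\C^m)$ be primitive. If a family of commuting normal operators is closed under conjugation by $H$, then its members are scalars. In particular, every abelian normal subgroup of $H$ consists of scalars.
\end{lemma}
\begin{proof}
The joint eigenspaces of the family form a block system.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prim}]
Write $s := s(H)$. Let $N/Z$ be the socle of $H/Z$, that is, the product of its minimal normal subgroups, and let $L := |N/Z|$. We bound $[H:Z]$ in terms of $L$, and then bound $L$. \vspace{4pt}

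\emph{Step 1: $[H : Z] \leq (mL)^{\log_2 L}$.} We claim that the centraliser $C_H(N)$ equals $Z$. If not, $C_H(N)/Z$ contains a minimal normal subgroup $D/Z$ of $H/Z$. Then $D$ lies in both $N$ and $C_H(N)$, so it is an abelian normal subgroup of $H$ strictly containing $Z$. This contradicts Lemma \ref{scalar}.

Now $N$ is generated by $Z$ and at most $\log_2 L$ further elements $x_i$. By the claim, a coset $hZ$ is determined by the conjugates $hx_ih^{-1}$. Each of these lies in $N$ and has the same determinant as $x_i$. A coset of $Z$ has at most $m$ elements of a given determinant, so there are at most $mL$ possibilities for each conjugate. \vspace{4pt}

\emph{Step 2: the abelian part of the socle.} Let $B/Z$ be the product of the abelian minimal normal subgroups of $H/Z$. It is abelian by Proposition \ref{facts} (1), and the centre of $B$ is $Z$ by Lemma \ref{scalar}. So for each $x \in B \setminus Z$ there is some $y \in B$ with $yxy^{-1} = \zeta x$ for a scalar $\zeta \neq 1$, which forces $\operatorname{tr} x = 0$. Representatives of distinct cosets of $Z$ in $B$ are therefore orthogonal for the trace inner product on $m \times m$ matrices. It follows that $|B/Z| \leq m^2$. \vspace{4pt}

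\emph{Step 3: the nonabelian part of the socle.} Let $\Gamma_1, \dots, \Gamma_k$ be the simple factors of the nonabelian minimal normal subgroups of $H/Z$. They centralise one another and are permuted by $H$, by Proposition \ref{facts} (1). The projections $P_{\Gamma_i}$ thus commute and are permuted by $H$. Being nonzero, they all equal $I$ by Lemma \ref{scalar}. Lemma \ref{commute} now gives $k \leq \log_2 m$.

Suppose that $\Gamma_i \cong A_n$ with $n \geq 7$. Applying Lemma \ref{alt} to the minimal normal subgroup containing $\Gamma_i$ gives $n \ll s\log m$. Since $s \leq m$, we obtain
\[ \log |\Gamma_i| \leq n \log n \ll s\log^2 m. \]
For every other $\Gamma_i$ the same bound on $\log|\Gamma_i|$ holds by Proposition \ref{cfsg}. \vspace{4pt}

Steps 2 and 3 show that
\[ \log L \leq 2\log m + \sum_{i=1}^k \log|\Gamma_i| \ll s \log^3 m, \]
and Step 1 then gives $\log [H:Z] \ll s^2\log^6 m$.
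\end{proof}

This completes the proof of Theorems \ref{main} and \ref{main2}.

\appendix

\section{Quoted facts about finite groups}

The first three facts are textbook material and do not depend on the CFSG. See \cite[\S 4.3]{dm}, \cite[\S 8.2]{dm} and \cite[\S 3.2]{serre} respectively.

\begin{proposition}\label{facts}
The following statements hold.
\begin{enumerate}
\item Distinct minimal normal subgroups of a finite group centralise one another. Each is either abelian or a direct product of isomorphic nonabelian simple groups. Every automorphism of a direct product of nonabelian simple groups permutes the factors.
\item For $n \geq 7$, every automorphism of $A_n$ is conjugation by an element of $S_n$.
\item Every irreducible complex representation of a direct product of finite groups is a tensor product of irreducible representations of the factors.
\end{enumerate}
\end{proposition}

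\begin{proposition}\label{cfsg}
Let $\Gamma \leq \PGL_m(\C)$ be a finite nonabelian simple group which is not isomorphic to $A_n$ for any $n \geq 7$. Then $\log|\Gamma| \ll \log^2 m$.
\end{proposition}
\begin{proof}
Since $m \geq 2$, we may ignore any fixed finite list of groups. By the CFSG we may then assume that $\Gamma$ is of Lie type, say of rank $\ell$ over $\F_q$, so that $\log|\Gamma| \ll \ell^2\log q$. The table of Landazuri and Seitz \cite[p.~419]{ls} shows that, with finitely many exceptions, every nontrivial complex projective representation of such a group has degree at least $q^{c\ell}$, where $c > 0$ is absolute. Hence $\log|\Gamma| \ll (\ell\log q)^2 \ll \log^2 m$.
\end{proof}

\end{document}
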